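\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
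\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Stable bundles in the fibers of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every curve of genus at least two and in every rank and degree, the Higgs bundles with stable underlying vector bundle are dense in each fiber of the Hitchin map. We also show that no component of a fiber lies in the theta divisor of a very stable bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, connected, complex projective curve of genus $g\geq 2$, with canonical bundle $K$. Fix integers $n\geq 1$ and $d$. Let $N$ be the moduli space of stable vector bundles of rank $n$ and degree $d$ on $C$; its dimension is $m:=n^2(g-1)+1$. Let $M$ be the moduli space of semistable Higgs bundles $(E,\phi:E\to E\otimes K)$ of the same rank and degree. It is irreducible of dimension $2m$, and the characteristic polynomial of $\phi$ defines the proper {\em Hitchin map}
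$$h:M\to \bigoplus_{i=1}^n H^0(K^i)\simeq \CC^m$$
(cf. \cite{Hit,N,Si}). The pairs with $E$ stable form the open subset $T^*N\subset M$.

We address the following question: does $M$ merely compactify the fibers of $h|_{T^*N}$, or does it add new irreducible components to some of them? Equivalently, is the direct image of a general semistable sheaf on a spectral curve stable, in every component and however singular the curve?

The classical answer covers the irreducible fibers. It follows from the spectral correspondence of Hitchin \cite{Hit} and Beauville-Narasimhan-Ramanan \cite{BNR}, and from the existence, due to Laumon \cite{Lau}, of {\em very stable} bundles, i.e., bundles with no nonzero nilpotent Higgs field (also see \cite{PPN}).

\begin{theorem}
The open set $T^*N$ meets every fiber of $h$. It is dense in the fiber if the spectral curve is integral.
\end{theorem}

Very stable bundles cannot settle the general case, since they occur in only one component of the nilpotent cone $h^{-1}(0)$. The components of $h^{-1}(0)$ were listed by Bozec \cite{Bo} and by Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite{BGGH}. In rank two, Pal-Pauly \cite{PP} described the loci in $N$ swept out by nilpotent fields, and Gothen-Oliveira \cite{GO} described the singular fibers. To our knowledge the question has remained open in general. Our main theorem answers it.

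\begin{theorem}\label{main}
For every $C$ of genus $g\geq 2$ and every $(n,d)$, the open set $T^*N$ is dense in each fiber of $h$.
\end{theorem}

We deduce this from the following statement about the stack of all nilpotent Higgs bundles, including the unstable ones.

\begin{theorem}\label{cone}
Let $(E,\phi)$ be a general point of an irreducible component of the stack of nilpotent Higgs bundles. Then:

(a) The Harder-Narasimhan filtration of $E$ is $\phi$-invariant, and hence coincides with that of $(E,\phi)$.

(b) If $(E,\phi)$ is stable, then so is $E$.
\end{theorem}

The general bundle in a fiber also has the expected cohomology.

\begin{theorem}\label{theta}
Let $F$ be a very stable bundle of any rank and degree. For a general point $(E,\phi)$ of any component of any fiber of $h$, at least one of $\Hom(F,E)$ and $\Ext^1(F,E)$ is zero.
\end{theorem}

For the component of $h^{-1}(0)$ on which $\phi=0$ and for general $F$, this is Hirschowitz's theorem \cite{Hir,RT}. For a line bundle $F$, it extends to all spectral curves Beauville's result \cite{Be1} that the theta locus of a nodal curve contains no semistable component of its Picard scheme.

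Here is an outline of the proof of Theorem \ref{cone}. Each component is the conormal bundle of a locus of vector bundles, which we call a {\em Laumon locus}. Since a step $E'\subset E$ of the Harder-Narasimhan filtration has no infinitesimal deformations, the Levi bundle $(E',E/E')$ turns out to be a general member of a {\em product} of two Laumon loci (cf. Proposition \ref{levi}). Rigidity of the canonical reduction is likewise used to pass to the Levi subgroup by Belkale-Kumar \cite[\S 4]{BK}. The failure of $E'$ to be $\phi$-invariant lies in the kernel of a pairing with values in $H^0(K^2)$. This pairing was studied by Landesman-Litt \cite{LL}, whose estimates exclude a kernel when the rank is small compared to $g$. We exclude it in all ranks for products of Laumon loci (cf. Theorem \ref{vanishing}). To do so, we gather the singularities of $\phi$ in a disc, transplant the disc to $\pone$, and contract it to a point. Genus two requires an additional deformation (cf. Subsection \ref{genustwo}).

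We do not treat other reductive groups. Nor do we treat Beauville's conjecture \cite{Be2} on direct images under finite covers which are not spectral.

\section{Notation and Preliminaries}

\subsection{Notation}
Cohomology is taken over $C$, except in Section \ref{line} and where a bundle on $\pone$ is indicated. We write $\mu_{\max}(E)$ and $\mu_{\min}(E)$ for the largest and smallest Harder-Narasimhan slopes of $E$. Let $\Bun$ be the stack of vector bundles on $C$ and $\Nilp$ the stack of nilpotent Higgs bundles. The tangent space of $\Bun$ at $E$ is $H^1(\End E)$, and its dual is the space $H^0(\End E\otimes K)$ of Higgs fields. For a reduced substack $S\subset\Bun$ which is smooth at $E$, let $N_S(E)$ be the annihilator of $T_ES$.

\subsection{Laumon loci}
By \cite{Lau}, $\Nilp$ is Lagrangian: its pull-back to any smooth chart $U\to\Bun$ is a closed conic Lagrangian subvariety of $T^*U$.

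\begin{defi}
An irreducible reduced closed substack $S\subset\Bun$ is a {\em Laumon locus} if $N_S(E)$ consists of nilpotent fields for general $E\in S$. We write $\mu_{\max}(S)$ and $\mu_{\min}(S)$ for the slopes of its general member.
\end{defi}

An irreducible closed conic Lagrangian is the closure of the conormal bundle of its projection. So the components of $\Nilp$ are exactly the closures of the conormal bundles of Laumon loci. The same reasoning applies to $\Bun\times\Bun$. Since the components of $\Nilp\times\Nilp$ are products, we obtain:

\begin{lemma}\label{product}
Let $Z\subset\Bun\times\Bun$ be irreducible, reduced and closed. If its general conormal space consists of pairs of nilpotent fields, then $Z$ is a product of two Laumon loci.
\end{lemma}

Dualizing and tensoring by a line bundle permute the Laumon loci. The connected group $\Pic^0(C)$ preserves each of them, and each component of $\Nilp$.

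\subsection{A pairing with values in quadratic differentials}
For a vector bundle $\cW$, consider the contraction
\begin{equation}\label{pairing}
H^0(\cW\otimes K)\times H^0(\cW^*\otimes K)\to H^0(K^2).
\end{equation}

\begin{defi}
We call $\cW$ {\em nondegenerate} if $H^0(\cW)=0$ and no nonzero $a\in H^0(\cW\otimes K)$ pairs to zero with all of $H^0(\cW^*\otimes K)$.
\end{defi}

\begin{lemma}\label{open}
Nondegeneracy is an open condition, and it passes to subsheaves and direct sums. If $g\geq3$, a general line bundle of degree one is nondegenerate.
\end{lemma}

\begin{proof}
Let $0\to H^0(K^2)\otimes\cO\to\cP\to K\to 0$ be the extension whose class is the canonical element of $H^0(K^2)\otimes H^1(K^{-1})$. After tensoring with $\cW$, the coboundary
$$H^0(\cW\otimes K)\to H^0(K^2)\otimes H^1(\cW)$$
is Serre adjoint to \eqref{pairing}. Thus $\cW$ is nondegenerate if and only if $H^0(\cP\otimes\cW)=0$, which gives the first assertion. A general line bundle $L$ of degree one has $h^0(L)=0$ and $h^0(L^*\otimes K)=g-2$. Multiplication by a nonzero section is injective, which gives the second.
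\end{proof}

\section{Passing to the Levi subgroup}

Call a subbundle $0\neq E'\subsetneq E$, with quotient $E''$, {\em admissible} if
$$\mu_{\min}(E')\geq\mu_{\max}(E'')\quad\text{and}\quad \Hom(E',E'')=0.$$
This is an open condition. It holds for each proper nonzero step of the Harder-Narasimhan filtration.

Let $S$ be a Laumon locus. The rank and degree of an admissible subbundle form a point of the Harder-Narasimhan polygon. Hence, over a dense open substack of $S$, the admissible pairs $E'\subset E$ form a stack of finite type. It is unramified over $S$ because $\Hom(E',E'')=0$. For general $E\in S$, every admissible subbundle is therefore a general point of a (reduced) component $\tilde S$ of this stack which dominates $S$.

\begin{proposition}\label{levi}
Let $\tilde S$ be such a component.

(a) The closure of the image of $\tilde S$ under $(E'\subset E)\mapsto(E',E'')$ is a product $S'\times S''$ of Laumon loci.

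(b) Let $E'\subset E$ be general in $\tilde S$ and let $\phi\in N_S(E)$. Then the induced map $a:E'\to E''\otimes K$ satisfies $\tr(a\psi)=0\in H^0(K^2)$ for every $\psi:E''\to E'\otimes K$.
\end{proposition}

\begin{proof}
Let $\fp\subset\End E$ be the sheaf of endomorphisms preserving $E'$, so that $H^1(\fp)$ is the space of first order deformations of the pair. The map $H^1(\fp)\to H^1(\End E)$ is injective, since $H^0(\End E/\fp)=\Hom(E',E'')=0$. At a general point it carries $T\tilde S$ onto $TS$.

Let $(\theta',\theta'')$ be conormal to the image of $\tilde S$ at $(E',E'')$. Its pull-back to $H^1(\fp)$ kills $T\tilde S$. Extend this linear form to $H^1(\End E)$. The extension is a field in $N_S(E)$, and so is nilpotent. By Serre duality it preserves $E'$ and induces $\theta'$ on $E'$ and $\theta''$ on $E''$. Hence $\theta'$ and $\theta''$ are nilpotent, and (a) follows from Lemma \ref{product}.

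For (b), view $\psi$ as a Higgs field on $E$. It kills the image of $H^1(\fp)$, so it lies in $N_S(E)$. Thus $\phi$, $\psi$ and $\phi+\psi$ are all nilpotent. Expanding $\tr((\phi+\psi)^2)=0$ gives $\tr(a\psi)=\tr(\phi\psi)=0$.
\end{proof}

\section{Hecke modifications on the projective line}\label{line}

Let $e$ be a nilpotent endomorphism of $V=\CC^n$, with Jordan basis $v_{c,j}=e^jv_{c,0}$, where $c$ runs over the blocks and $0\leq j<n_c$. Let $\cA\subset\End V$ be the commutative algebra generated by $e$ and the projections onto the blocks. A {\em submodule} means an $\cA$-submodule.

A submodule is the sum of its intersections with the blocks, so it is spanned by some of the $v_{c,j}$. In particular, there are only finitely many. For the same reason, every $\cA\otimes\CC(t)$-submodule of $V\otimes\CC(t)$ equals $J\otimes\CC(t)$ for a submodule $J\subset V$.

Let $\cB\subset V\otimes\CC(t)$ be a vector bundle of rank $n$ on $\pone$ whose stalks are $\cA$-stable outside a finite set $\{t_i\}\subset\mathbb{A}^1$. For $x\in\cA[t]$, let $\cB^x$ be obtained by multiplying the completed stalk at each $t_i$ by $\exp x(t)$. Let $\cB^x_J\subset\cB^x$ be the subbundle with generic fiber $J\otimes\CC(t)$. Its degree does not depend on $x$, since $\exp x$ preserves each $J[[t-t_i]]$. We let $x$ range over the polynomials of degree at most $D$, with $D$ large.

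\begin{lemma}\label{sections}
For general $x$, we have $h^0(\cB^x)\leq\max_J\chi(\cB_J)$, where $J$ runs over the submodules of $V$.
\end{lemma}

\begin{proof}
Choose $x$ near which all the numbers $h^0(\cB^x_J)$ are constant. Let $J\otimes\CC(t)$ be the submodule generated by $H^0(\cB^x)$, so that $H^0(\cB^x)=H^0(\cB^x_J)$. It suffices to show that $H^1(\cB^x_J)=0$.

Take $u\in H^0(\cB^x_J)$, $w\in H^0((\cB^x_J)^*\otimes\Omega^1_{\pone})$ and $a\in\cA$. For a polynomial $q$ of degree at most $D$, moving $x$ in the direction $q(t)a$ has Kodaira-Spencer class represented by $q(t)a$ at the points $t_i$. Since $h^0$ is constant, the cup product of this class with $u$ is zero. Therefore
$$\sum_i\Res_{t_i}\,q(t)\langle w,au\rangle=0.$$
The rational $1$-form $\langle w,au\rangle$ is regular outside the $t_i$, and its pole orders are bounded independently of $x$. As $D$ is large, it has no poles and hence vanishes. The vectors $au$ span $J\otimes\CC(t)$, so $w=0$.
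\end{proof}

The next lemma is needed only in genus two.

\begin{lemma}\label{translate}
Let $\Sigma\subset V$ be a subspace with $2\dim(\Sigma\cap I)\leq\dim I$ for every submodule $I$. Then $\Sigma\cap T\Sigma=0$ for general $T\in\cA^\times$.
\end{lemma}

\begin{proof}
We claim that for any subspace $\Sigma$ of any quotient module of $V$, and general $T$, there is a submodule $I$ of that quotient with
\begin{equation}\label{rank}
\dim(\Sigma+T\Sigma)=\dim I+2\dim\bigl(\Sigma/(\Sigma\cap I)\bigr).
\end{equation}
We use induction on the dimension of the module. If $\Sigma\cap T\Sigma=0$, take $I=0$. Otherwise choose $0\neq u\in\Sigma\cap T^{-1}\Sigma$. The map $(\sigma,\sigma')\mapsto T\sigma-\sigma'$ on $\Sigma\oplus\Sigma$ has locally constant rank at a general $T$. So its derivatives in $T$ carry its kernel into its image, which gives $\cA u\subset\Sigma+T\Sigma$. Applying the induction hypothesis modulo $\cA u$ yields \eqref{rank}.

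Under the hypothesis of the lemma, the right side of \eqref{rank} is at least $2\dim\Sigma$.
\end{proof}

\section{A vanishing theorem for products of Laumon loci}

\begin{theorem}\label{vanishing}
Let $S_1,S_2$ be Laumon loci with $\mu_{\max}(S_1)+\mu_{\max}(S_2)\leq0$. Then $E_1\otimes E_2$ is nondegenerate for general $(E_1,E_2)\in S_1\times S_2$.
\end{theorem}

We derive it from the following proposition, whose proof occupies the rest of this section.

\begin{proposition}\label{degenerate}
Let $S$ be a Laumon locus.

(a) If $\mu_{\max}(S)\leq0$, then some member of $S$ is a subsheaf of a direct sum of line bundles of degree zero.

(b) If $\mu_{\max}(S)\leq\frac12$, then the general member of $S$ is nondegenerate.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Tensor $S_1$ and $S_2$ by mutually inverse line bundles so that $0\leq\mu_{\max}(S_2)<1$. If $\mu_{\max}(S_2)>\frac12$, tensor further so as to lower it by one, and interchange the two loci. In either case we now have $\mu_{\max}(S_1)\leq0$ and $\mu_{\max}(S_2)\leq\frac12$.

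By (a), there is $E_1\in S_1$ with $E_1\subset\bigoplus L_i$ and $\deg L_i=0$. By (b) and the $\Pic^0(C)$-invariance of $S_2$, all the $L_i\otimes E_2$ are nondegenerate for general $E_2\in S_2$. Now apply Lemma \ref{open}.
\end{proof}

\subsection{Transplanting to $\pone$}
Assume $\mu_{\max}(S)\leq\mu$, where $\mu\in\{0,\frac12\}$. Let $\Lambda$ be the component of $\Nilp$ corresponding to $S$. Choose $(E,\phi)\in\Lambda$ which lies on no other component and has $\mu_{\max}(E)\leq\mu$. By analytic continuation, a holomorphic family of nilpotent Higgs bundles over a connected manifold which passes through $(E,\phi)$ lies in $\Lambda$.

Let $e$ have the generic Jordan type of $\phi$, and use the notation of Section \ref{line}. Fix $z\in C$, and take it to be a Weierstrass point if $g=2$. Set
$$\eta:=K(-(2g-2)z),\qquad \cV:=\bigoplus_{c,j}\eta^{-j}\,v_{c,j}.$$
Thus $\cV$ is a sum of line bundles of degree zero. The inclusions $\eta^{-j}\subset\eta^{-j-1}\otimes K$ define a Higgs field $\phi_0$ on $\cV$ of generic type $e$. If $g=2$, we trivialize $\eta$; then $\cV=V\otimes\cO$ and $\phi_0=\omega e$ for some $\omega\in H^0(K)$.

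The pairs $(E,\phi)$ and $(\cV,\phi_0)$ are isomorphic over the function field of $C$. So we may regard $E$ as a $\phi_0$-stable sheaf of rational sections of $\cV$, equal to $\cV$ outside a finite set $\{z_i\}$ which contains $z$. If $g=2$, we also choose a general point $p\in C$.

Take a simply connected domain $U\subset C$ containing all the $z_i$, with $p\notin\overline U$ if $g=2$. By uniformization there is a coordinate $t$ identifying $U$ with a disc $|t|<R$, such that $R>1$, $t(z)=0$, and the values $t_i:=t(z_i)$ satisfy $|t_i|<1$. Trivialize $\eta$ on $U$, using the global trivialization if $g=2$. On $U$, the field $\phi_0$ is a unit times $t^{2g-2}e\,dt$.

Let $\cB$ be the bundle on $\pone$ which has the completed stalks of $E$ at the $t_i$ and equals $V\otimes\cO$ elsewhere. A submodule $J$ determines a direct summand of $\cV$ of degree zero, and hence a subbundle $E_J\subset E$. The degrees of $E_J$ and $\cB_J$ are the same sum of local contributions. Hence
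\begin{equation}\label{degrees}
\deg\cB_J=\deg E_J\leq\mu\dim J.
\end{equation}

Choose a general $x$ and write $\cB^x=\bigoplus_r\cO(k_r)$. Let $s_r$ generate the $r$-th summand over $\mathbb{A}^1$. Near $\infty$ we have
\begin{equation}\label{expansion}
s_r(t)=t^{-k_r}\bigl(w_r+O(t^{-1})\bigr),
\end{equation}
where $w_1,\dots,w_n$ is a basis of $V$. Let $\Sigma$ be the span of those $w_r$ with $k_r=1$.

\begin{lemma}\label{sigma}
We have $k_r\leq1$ for all $r$, and $\dim(\Sigma\cap I)\leq\mu\dim I$ for every submodule $I$.
\end{lemma}

\begin{proof}
By \eqref{degrees}, $\chi(\cB_J(-2\infty))\leq0$ for all $J$. So Lemma \ref{sections} gives $H^0(\cB^x(-2\infty))=0$, which is the first assertion. The coefficient of $t^{-1}$ at $\infty$ then identifies $H^0(\cB^x(-\infty))$ with $\Sigma$.

Let $\cB'\subset\cB(-\infty)$ consist of the local sections for which this coefficient lies in $I$. Its stalk at $\infty$ is $\cA$-stable, and $H^0((\cB')^x)=\Sigma\cap I$. Moreover,
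$$\chi(\cB'_J)=\deg\cB_J-\dim\bigl(J/(J\cap I)\bigr)\leq\mu\dim(J\cap I)\leq\mu\dim I.$$
Lemma \ref{sections}, applied to these finitely many bundles $\cB'$, gives the second assertion.
\end{proof}

\subsection{Contracting the disc}
For any $x$ and $0<|\delta|<R$, define a bundle $E^{x,\delta}$ on $C$ as follows. On $U$ it is the pull-back of $\cB^x$ under $t\mapsto t/\delta$, and away from the points $t=\delta t_i$ it is $\cV$. Over $\mathbb{A}^1$ the bundle $\cB^x$ is stable under $t^{2g-2}e$, so $E^{x,\delta}$ is stable under $\phi_0$. Since $E^{0,1}=E$, all the pairs $(E^{x,\delta},\phi_0)$ lie in $\Lambda$.

Now take the general $x$ chosen above. The bundle $E^{x,\delta}$ has over $U$ the frame
$$\delta^{-k_r}s_r(t/\delta)=t^{-k_r}\bigl(w_r+O(\delta/t)\bigr),\qquad 1\leq r\leq n.$$
By \eqref{expansion}, the matrix with these columns is holomorphic and invertible for $1<|t|<R$ and $|\delta|<1$, including $\delta=0$. Using it as a transition matrix extends the family to $\delta=0$. The limit $E^0$ belongs to $S$, because $S$ is closed. It is the modification of $\cV$ at $z$ with local basis $t^{-k_r}w_r$. By Lemma \ref{sigma},
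\begin{equation}\label{limit}
E^0\subset\cV_\Sigma,
\end{equation}
where $\cV_\Sigma$ is the sheaf of sections of $\cV$ having at most a simple pole at $z$, with polar coefficient in $\Sigma$.

If $\mu=0$, then $\Sigma=0$ by Lemma \ref{sigma}. This proves Proposition \ref{degenerate}(a).

Suppose $g\geq3$ and $\mu_{\max}(S)\leq\frac12$. Applying (a) to a twist of $S$, we find a member of $S$ contained in a sum of line bundles of degree one. After tensoring by a general element of $\Pic^0(C)$, it is nondegenerate by Lemma \ref{open}. This proves (b) for $g\geq3$.

\subsection{The case of genus two}\label{genustwo}
Let $g=2$ and $\mu=\frac12$. Let $s$ be a coordinate centered at $p$ on a small disc disjoint from $U$. All our bundles equal $V\otimes\cO$ on this disc. For such a bundle $G$ and a small $Q\in\cA$, let $G[Q]\subset G\otimes K$ be the subsheaf of sections which, on the disc, lie in the image of $s^2-Q$.

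Since $Q$ commutes with $e$, the bundles $E^{x,\delta}[Q]$ are $\phi_0$-stable. This family contains $(E\otimes K(-2p),\phi)$. As $K(-2p)$ has degree zero, that point lies on $\Lambda$ and on no other component. So the whole family lies in $\Lambda$, and $E^0[Q]\in S$. By \eqref{limit} and Lemma \ref{open}, it suffices to find a small $Q$ for which $\cW:=\cV_\Sigma[Q]$ is nondegenerate.

For $Q=0$ we have $H^0(\cW)\subset H^0(K(z-2p))\otimes V$. This is zero, since $H^0(K(z))=H^0(K)$ and $p$ is not a Weierstrass point. So $H^0(\cW)=0$ for all small $Q$.

Suppose that $a\in H^0(\cW\otimes K)\subset H^0(K^2(z))\otimes V$ pairs to zero with $H^0(\cW^*\otimes K)$. Every constant linear form on $V$ which kills $\Sigma$ defines a regular map $\cW\to K$. Therefore $a\in H^0(K^2(z))\otimes\Sigma$.

The space $H^0(K^2(z))$ has dimension four. As $p$ is general, it has a basis $f_0,\dots,f_3$ with $f_i=(s^i+O(s^4))\,ds^2$. Write
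$$a=\sum_{i=0}^3f_i\,\sigma_i=\sum_{j\geq0}a_js^j\,ds^2,\qquad\sigma_i\in\Sigma.$$
Then $a_j=\sigma_j$ for $j\leq3$. Since $a$ lies in the image of $s^2-Q$,
\begin{equation}\label{divisible}
\sum_jQ^ja_{2j}=0\qquad\text{and}\qquad\sum_jQ^ja_{2j+1}=0.
\end{equation}
By Lemmas \ref{sigma} and \ref{translate}, there is $T\in\cA^\times$ with $\Sigma\cap T\Sigma=0$. Take $Q=\epsilon T$ with $\epsilon>0$ small, and put $\|\sigma\|:=\sum_i\|\sigma_i\|$. The equations \eqref{divisible} give
$$\sigma_0+\epsilon T\sigma_2=O(\epsilon^2\|\sigma\|),\qquad \sigma_1+\epsilon T\sigma_3=O(\epsilon^2\|\sigma\|).$$
The sum $\Sigma+T\Sigma$ is direct and $T$ is invertible, so $\|\sigma\|=O(\epsilon\|\sigma\|)$. The implied constants do not depend on $a$ or $\epsilon$. Hence $a=0$ for small $\epsilon$. This completes the proof of Proposition \ref{degenerate}.

\section{Proof of Theorem \ref{cone}}

\begin{proposition}\label{invariant}
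Let $E$ be a general member of a Laumon locus $S$. Then every admissible subbundle of $E$ is preserved by every $\phi\in N_S(E)$.
\end{proposition}

\begin{proof}
By Proposition \ref{levi}(a), $(E',E'')$ is general in a product $S'\times S''$ of Laumon loci, and $\mu_{\min}(S')\geq\mu_{\max}(S'')$. Theorem \ref{vanishing}, applied to the dual of $S'$ and to $S''$, shows that $(E')^*\otimes E''$ is nondegenerate. By Proposition \ref{levi}(b), the map $E'\to E''\otimes K$ induced by $\phi$ is zero.
\end{proof}

A strictly semistable bundle may have no admissible subbundle when all its Jordan-H\"older factors are isomorphic. The next lemma excludes this case.

\begin{lemma}\label{isotypic}
The general member of a Laumon locus $S$ is not an iterated extension of $k\geq2$ copies of one stable bundle.
\end{lemma}

\begin{proof}
Suppose that it is. Then $S$ contains a bundle $E_0=A\otimes\CC^k$ with $A$ stable. By Luna's theorem \cite{Lu} (cf. \cite{Las}), the stack $\Bun$ is \'etale locally isomorphic at $E_0$ to $[H^1(\End E_0)/\GL_k]$ at the origin. This identification preserves automorphism groups and matches polystable bundles with closed orbits. Let $X\subset H^1(\End A)\otimes\mathfrak{gl}_k$ be the analytic germ corresponding to $S$.

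The polystable bundle associated to a general point of $X$ has automorphism group $\GL_k$. So the orbit closure of such a point contains a fixed point. By the Hilbert-Mumford criterion, $X$ lies in the closed cone of tuples of matrices whose traceless parts are simultaneously strictly triangularizable. The reduced tangent cone $\Gamma$ of $X$ at the origin lies in the same cone.

A covector conormal to $\Gamma$ at a smooth point is a limit of covectors conormal to $X$ at smooth points tending to the origin \cite{LT}. Since $\Nilp$ is closed, every such covector is a nilpotent Higgs field on $E_0$. We produce one which is not nilpotent.

Choose independent $\omega_1,\omega_2\in H^0(K)$. For a general point $x$ of a component of $\Gamma$, let $x_i\in\fsl_k$ be the traceless part of the contraction of $x$ with $\omega_i\,\mathrm{id}_A$. The conjugacy class of the nilpotent matrix $x_1$ is constant near $x$ in $\Gamma$. So $\omega_1\,\mathrm{id}_A\otimes y$ is conormal to $\Gamma$ whenever $y\in\fsl_k$ commutes with $x_1$. If $x_1$ has more than one Jordan block, some such $y$ is not nilpotent.

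Otherwise $x_1$ is regular nilpotent. It lies in a unique Borel subalgebra $\fb\subset\fsl_k$, whose nilradical $\fn$ also contains $x_2$. This Borel subalgebra varies algebraically with $x$. Hence the derivatives of $(x_1,x_2)$ along $\Gamma$ have the form
$$([u,x_1]+\nu_1,\ [u,x_2]+\nu_2),\qquad u\in\fsl_k,\quad \nu_1,\nu_2\in\fn.$$
Choose a nonzero semisimple $y_2\in\fb$. Since $[x_1,\fb]=\fn$, there is $y_1\in\fb$ with $[x_1,y_1]+[x_2,y_2]=0$. The pair $(y_1,y_2)$ kills all these derivatives under the trace form. So $\mathrm{id}_A\otimes(\omega_1y_1+\omega_2y_2)$ is conormal to $\Gamma$. It is triangular with nonzero diagonal, and hence not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Here $E$ is a general member of a Laumon locus $S$, and $\phi\in N_S(E)$. Part (a) follows from Proposition \ref{invariant}.

Let $(E,\phi)$ be stable. Then $E$ is semistable by (a). Suppose that $A\subsetneq E$ is a stable subbundle of the same slope. Let $E'$ be the largest subbundle of this slope all of whose Jordan-H\"older factors are isomorphic to $A$. By Lemma \ref{isotypic}, $E'\neq E$. By maximality $\Hom(A,E/E')=0$, and so $\Hom(E',E/E')=0$. Thus $E'$ is admissible. By Proposition \ref{invariant} it is $\phi$-invariant, contradicting the stability of $(E,\phi)$.
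\end{proof}

\section{Cohomology of twists by very stable bundles}

The induction in the next proof, which replaces the target of a general map by its cokernel, is modeled on arguments of Hirschowitz \cite{Hir,RT} and Schofield \cite{Sc}.

\begin{proposition}\label{ext}
Let $F$ be very stable and let $S$ be a Laumon locus with $\mu_{\min}(S)\geq\mu(F)+g-1$. Then $\Ext^1(F,E)=0$ for general $E\in S$.
\end{proposition}

\begin{proof}
We use induction on the rank of $E$. Since $\chi(F^*\otimes E)\geq0$, we may assume that $\Hom(F,E)\neq0$. Over a smooth dense open substack of $S$, the pairs $(E,f:F\to E)$ form a vector bundle $\cZ$. Let $(E,f)\in\cZ$ be general, let $I\subset E$ be the saturation of $f(F)$, and let $\pi:E\to E'':=E/I$ be the quotient.

Take $\gamma\in\Hom(E,F\otimes K)=\Ext^1(F,E)^*$. The map $f$ extends along every tangent vector to $S$, so $f\gamma\in N_S(E)$. Hence $f\gamma$ is nilpotent, and so is $\gamma f$. As $F$ is very stable, $\gamma f=0$. Thus every $\gamma$ factors through $E''$, and
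$$\Ext^1(F,E)\simeq\Ext^1(F,E'').$$
If $E''=0$, we are done. Otherwise $\mu_{\min}(E'')\geq\mu_{\min}(E)$. It then suffices to show that the closure $S''$ of the family of the bundles $E''$ is a Laumon locus.

Let $\mathcal{T}$ be the space of first order deformations of the triple $(E,\ I\subset E,\ f:F\to I)$, with its maps
$$\alpha:\mathcal{T}\to H^1(\End E),\qquad\beta:\mathcal{T}\to H^1(\End E'').$$
Since $f$ is generically onto $I$, a deformation of the triple is determined by the underlying deformation of $(E,f)$. So $\alpha^{-1}(T_ES)$ is the image of the tangent space of $\cZ$, and $\beta$ maps it into $T_{E''}S''$. For $\theta\in N_{S''}(E'')$, the linear form $\theta\circ\beta$ therefore equals $\phi\circ\alpha$ for some $\phi\in N_S(E)$.

The subsheaf $(E'')^*\otimes E\subset\End E$ kills $I$ and $f$, so its $H^1$ maps to $\mathcal{T}$. Restricting the equality of linear forms to this space and using Serre duality gives $\pi\phi=\theta\pi$. Hence $\theta$ is nilpotent, as required.
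\end{proof}

\section{From the nilpotent cone to all the fibers}

Every component of every fiber of $h$ has dimension at least $m$. By Laumon's theorem, the stable part of $h^{-1}(0)$ has pure dimension $m$. The polystable nilpotent Higgs bundles with stable summands of ranks $n_1,\dots,n_l$, where $l\geq2$, form a family of dimension
$$\sum_i\bigl(n_i^2(g-1)+1\bigr)<m.$$
So $h^{-1}(0)$ has pure dimension $m$. A general point of any of its components is stable, and is a general point of a component of $\Nilp$.

\begin{lemma}\label{scaling}
Let $Z\subset M$ be closed and invariant under scaling of the Higgs field. If $Z$ contains no component of $h^{-1}(0)$, then it contains no component of any fiber of $h$.
\end{lemma}

\begin{proof}
Since $h|_Z$ is proper, the set of $b$ with $\dim(Z\cap h^{-1}(b))\geq m$ is closed. It is invariant under the scaling action, which contracts the base to the origin. It does not contain the origin, so it is empty.
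\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cone}(b), Lemma \ref{scaling} applies to $Z=M\setminus T^*N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
Let $Z$ be the complement in $M$ of the open subset of $T^*N$ on which one of the two groups vanishes. Let $(E,\phi)$ be general in a component of $h^{-1}(0)$. Then $E$ is stable and is a general member of a Laumon locus. If $\mu(E)\geq\mu(F)+g-1$, Proposition \ref{ext} gives $\Ext^1(F,E)=0$. Otherwise the same proposition gives $\Hom(F,E)^*=\Ext^1(F^*,E^*\otimes K)=0$. Hence Lemma \ref{scaling} applies to $Z$.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for the moduli space $M_0$ of Higgs bundles with fixed determinant and traceless field. Indeed, $((E,\phi),L,\omega)\mapsto(E\otimes L,\phi+\omega)$ is a finite \'etale map $M_0\times\Pic^0(C)\times H^0(K)\to M$. It preserves stability of the underlying bundle. The preimage of a fiber with zero trace is the product of the corresponding fiber of $M_0$ with $\Pic^0(C)$.
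\end{remark}

\section{Example: Regular nilpotent fields on stable bundles}

Let $\phi$ be nilpotent with $\phi^{n-1}\neq0$, and put $d_i:=\deg(\ker\phi^i/\ker\phi^{i-1})$. The nonzero maps induced by $\phi$ on these line bundles force
\begin{equation}\label{chain}
d_{i+1}\leq d_i+2g-2\qquad(1\leq i<n).
\end{equation}
By \cite{Bo}, each sequence satisfying \eqref{chain} is the sequence of the general point of a component of $\Nilp$. The only $\phi$-invariant subbundles are the $\ker\phi^i$. So $(E,\phi)$ is stable exactly when
\begin{equation}\label{polygon}
d_1+\dots+d_i<\frac{i}{n}(d_1+\dots+d_n)\qquad(1\leq i<n).
\end{equation}
By Theorem \ref{cone}, on every curve of genus $g\geq2$, a sequence $(d_1,\dots,d_n)$ comes from such a field on a {\em stable vector bundle} if and only if it satisfies \eqref{chain} and \eqref{polygon}.

\end{document}
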